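\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\Sy}{{\mathfrak S}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}\ }

\begin{document}

\begin{center}
{\LARGE\bf Lagrangian fibrations have reduced fibers in codimension one,
except over hyperplanes and duals of normal curves\par}
\end{center}
\begin{center}
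Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
Let $\pi: M\to \C P^n$ be a Lagrangian fibration on a hyperk\"ahler manifold
or on a projective primitive symplectic variety, and $D\subset \C P^n$ a prime
divisor. We prove that $\pi^*D$ is reduced, unless $D$ is a hyperplane or the
dual variety of a rational or an elliptic normal curve. On projective
manifolds, the two dual varieties occur only for birational models of Hilbert
schemes of elliptic K3 surfaces and of generalized Kummer varieties of
elliptically fibered tori. We deduce that there are no multiple fibers in
codimension 1 when $M$ is locally factorial. This fails for $\Q$-factorial
terminal $M$, even if its smooth locus is simply connected.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Non-reduced fibers in codimension 1}

The general singular fibers of Lagrangian fibrations over a ball were
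classified by J.-M. Hwang and K. Oguiso (\cite{HO1,HO2}). Their list contains
many non-reduced fibers, and some of them are multiple. One would like to know
which part of this list survives on a compact hyperk\"ahler manifold.

L. Kamenova and M. Verbitsky (\cite{KV}) and, independently, Y.-J. Kim,
K. Oguiso and E. Shinder (\cite{KOS}) proved that the multiple fibers do not
survive. Thus, for a Lagrangian fibration $\pi:M\to\C P^n$ and a prime divisor
$D\subset \C P^n$, {\em some} component of $\pi^*D$ is reduced. When the Picard
number of $M$ is minimal, $\pi^*D$ is irreducible, hence reduced
(\cite[Corollary 1.2]{KOS}). For special $M$, non-reduced components do appear
(see \cite{Sa}).

We show that {\em every} component of $\pi^*D$ is reduced, unless $D$ belongs
to a list of three hypersurfaces. No assumption is made on the dimension, the
Betti numbers or the Picard number of $M$, and $M$ may be singular. All three
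exceptions occur, and the two non-linear ones determine $M$.

\subsection{Main results}

Throughout the paper, $n\geq 2$. A hyperk\"ahler manifold is compact, K\"ahler
and simply connected, with $H^{2,0}$ spanned by a symplectic form. Singular
symplectic varieties (Definition \ref{def_sympl}) are assumed projective
unless stated otherwise.

\begin{definition}
Let $\pi:M\to\C P^n$ be a Lagrangian fibration, $D\subset\C P^n$ a prime
divisor, and $\pi^*D=\sum m_iF_i$ the decomposition into prime divisors. We
call $D$ {\bf non-reduced} if some $m_i>1$, and {\bf multiple} if
$\gcd(m_i)>1$.
\end{definition}

A {\bf rational normal curve} in the dual space $(\C P^n)^\vee$ is $\C P^1$
embedded by the complete linear system of degree $n$. An {\bf elliptic normal
curve} is an elliptic curve embedded by a complete linear system of degree
$n+1$. Their dual varieties are hypersurfaces in $\C P^n$, of degrees $2n-2$
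and $2n+2$.

\begin{theorem}\label{thm_main}
Let $M$ be a hyperk\"ahler manifold or a primitive symplectic variety,
$\pi:M\to\C P^n$ a Lagrangian fibration, and $D$ a non-reduced prime divisor.
Then one of the following holds.
\begin{description}
\item[(i)] $D$ is a hyperplane.
\item[(ii)] $D$ is dual to a rational normal curve $C$. All other non-reduced
divisors are hyperplanes corresponding to points of $C$.
\item[(iii)] $D$ is dual to an elliptic normal curve $C$. There are no other
non-reduced divisors.
\end{description}
In cases (ii) and (iii), all components of $\pi^*D$ have multiplicity at most
2, and the general fiber of $\pi$ is isogenous to a product of elliptic curves.
\end{theorem}

\begin{proof} Section \ref{sec_dual}. \end{proof}

\begin{example}\label{ex_standard}
An elliptic K3 surface $S\to\C P^1$, with or without a section, gives a
Lagrangian fibration $S^{[n]}\to\operatorname{Sym}^n\C P^1=\C P^n$. An abelian
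surface fibered over an elliptic curve, $T\to C$, gives a Lagrangian fibration
$K_n(T)\to|(n+1)\cdot 0_C|=\C P^n$ on the generalized Kummer variety. In both
cases, the subschemes containing two distinct points of one fiber sweep out a
component of multiplicity 2 over the dual variety. This realizes (ii) and
(iii). A non-reduced fiber of $S$ realizes (i).
\end{example}

\begin{theorem}\label{thm_class}
Suppose that $M$ is a projective hyperk\"ahler manifold. In case (ii), $M$ is
birational over $\C P^n$ to a fibration $S^{[n]}\to \C P^n$ of Example
\ref{ex_standard}. In case (iii), it is birational over $\C P^n$ to a fibration
$K_n(T)\to\C P^n$.
\end{theorem}

\begin{proof} Section \ref{sec_class}. \end{proof}

A non-projective manifold satisfying (ii) or (iii) is a Shafarevich--Tate twist
of one of these (Remark \ref{rem_twist}).

Kamenova and Verbitsky expected their theorem to hold for primitive symplectic
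varieties. It is pointed out in \cite{KOS} that a singular Kummer surface has
multiple fibers, but these disappear on the crepant resolution. The next two
theorems show that the extension is true for locally factorial varieties and
false for $\Q$-factorial terminal ones.

\begin{theorem}\label{thm_cartier}
In the setting of Theorem \ref{thm_main}, suppose that $\pi^*D=mF$ with $m>1$.
Then $F$ is not Cartier. In particular, $\pi$ has no multiple fibers in
codimension 1 if $M$ is locally factorial.
\end{theorem}

\begin{proof} Subsection \ref{sub_cartier}. \end{proof}

\begin{theorem}\label{thm_example}
There exists an irreducible symplectic fourfold $M$, with $\Q$-factorial
terminal singularities and simply connected smooth locus, and a Lagrangian
fibration $M\to\C P^2$ with double fibers over a line.
\end{theorem}

\begin{proof} Subsection \ref{sub_example}. \end{proof}

\begin{remark}
For manifolds, Theorem \ref{thm_cartier} is the main result of \cite{KV} and
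\cite{KOS}. We do not use it, so we obtain another proof. The authors of
\cite{KOS} work with simply connected $M$ and indicate that their method allows
factorial singularities; Theorem \ref{thm_cartier} needs no hypothesis on
$\pi_1(M)$. Theorem \ref{thm_example} also contradicts
\cite[Theorem 3.1]{Ki}, which asserts that simple connectivity of the smooth
locus excludes multiple fibers.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm_main} uses the curvature of the Hodge metric on
lines tangent to $D$. Studying a Lagrangian fibration along rational curves in
its base goes back to \cite{Hw}, with a Hodge-theoretic version in \cite{BS}.
Lines tangent to the discriminant are used in \cite{FWZ} to construct root
systems, for very general fibrations, whose fibers are reduced in codimension
1. A precursor of Theorem \ref{thm_class} is the classification in \cite{KLM},
which treats isotrivial fibrations with a rational section.
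\end{remark}

\begin{remark}
For manifolds, the base is always $\C P^n$ (see \cite{OA} and the references in
\cite{FWZ}). A singular $M$ can have a singular base, and this case is not
treated here. Nor do we determine which configurations of hyperplanes occur
in (i).
\end{remark}

\section{Symplectic varieties and Lagrangian fibrations}

This section collects the known results that we use.

\subsection{Symplectic varieties}

\begin{definition}\label{def_sympl}
A {\bf symplectic variety} is a normal variety $M$ with a holomorphic
symplectic form $\Omega$ on $M_{\rm reg}$ which extends holomorphically to a
resolution. It is {\bf primitive} if $H^1(\calo_M)=0$ and $\Omega$ spans
$H^0(\Omega^2_{M_{\rm reg}})$. It is {\bf irreducible} if $\Omega$ generates
the algebra of reflexive forms on every finite covering which is \'etale in
codimension 1.
\end{definition}

Let $\pi:M\to\C P^n$ be a Lagrangian fibration on a primitive symplectic
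variety. Then $\pi$ is equidimensional, and its general fiber is an abelian
variety contained in $M_{\rm reg}$ (\cite[Theorem 3]{Schw}).

\begin{remark}\label{rem_terminal}
By \cite{BCHM}, there is a crepant birational morphism $M'\to M$ with $M'$
$\Q$-factorial and terminal, called a {\bf terminalization}. It is an
isomorphism over $M_{\rm reg}$, and $M'$ is again primitive symplectic. A
component of the singular locus of $M'$ is a generically symplectic Poisson
subvariety (\cite{Ka}) of dimension $2k\leq 2n-4$ (\cite{Na1}). Functions on
the base Poisson commute, so its image has dimension at most $k\leq n-2$.
Therefore $M'$ is smooth over the complement of a codimension 2 subset of
$\C P^n$.
\end{remark}

\begin{remark}\label{rem_twist}
A Lagrangian fibration on a hyperk\"ahler manifold has a degenerate twistor
deformation which is a projective hyperk\"ahler manifold. This deformation is a
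Shafarevich--Tate twist, so the two fibrations are isomorphic locally over the
base (\cite{Ve2,AR}). Hence it is enough to prove Theorems \ref{thm_main} and
\ref{thm_cartier} for projective $M$. We assume projectivity from now on.
\end{remark}

A {\bf reflection} is a symplectic transformation of finite order whose fixed
set has codimension 2.

\begin{theorem}\label{thm_resolution}
Let $G$ be a finite group of symplectic automorphisms of a projective
symplectic manifold $Y$. Assume that $Y/G$ is birational to a hyperk\"ahler
manifold. Then every terminalization of $Y/G$ is smooth (\cite{Na2},
\cite[Section 6]{GLR}) and semismall (\cite{Ka}). Moreover, all stabilizers
$G_y\subset \operatorname{Sp}(T_yY)$ are generated by reflections (\cite{Ve1}).
\end{theorem}

\subsection{The period lattice}

Let $\Delta\subset\C P^n$ be a hypersurface such that $\pi$ is smooth over
$B^\circ:=\C P^n\setminus\Delta$; we enlarge $\Delta$ whenever convenient. For
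$b\in B^\circ$ and $\xi\in T_b^*B^\circ$, the form $\pi^*\xi$ is $\Omega$-dual
to a translation-invariant vector field $v_\xi$ on the fiber $M_b$. The
covectors with trivial time 1 flow form the {\bf period lattice}
$\Lambda\subset T^*B^\circ$. Its local sections are {\em closed} holomorphic
1-forms, namely the differentials of the action variables. The quotient
$A:=T^*B^\circ/\Lambda$ is a polarized abelian scheme, and $\pi^{-1}(B^\circ)$
is an $A$-torsor.

\begin{theorem}\label{thm_irreducible}
(\cite{Vo}; \cite{Ba} in the singular case) The abelian scheme $A$ has no
proper non-zero abelian subschemes.
\end{theorem}

A resolution of $M$ has $b_1=0$. By the global invariant cycle theorem,
$\Lambda$ has no non-zero monodromy invariants.

\subsection{Affine monodromy}

Choose a multisection $\{x_1,\dots,x_N\}$ of $\pi$, \'etale over $B^\circ$. The
equation $\sum_j(x-x_j)=0$ defines an $A[N]$-torsor
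$\Sigma\subset\pi^{-1}(B^\circ)$. The monodromies of $\Sigma$ and $\Lambda$
give an action of $\pi_1(B^\circ,b)$ on the real torus $M_b$ by affine maps,
the {\bf affine monodromy}. This action determines the torsor
$\pi^{-1}(B^\circ)=(\Sigma\times_{B^\circ}A)/A[N]$, and the same holds after
any base change.

\begin{lemma}\label{lem_fixed}
Consider a small general disc transversal to a prime divisor $D$, and let $\mu$
be its boundary, called a {\bf meridian} of $D$. Then $\mu^k$ has a fixed point
on $M_b$ if and only if the $k$-fold covering of the disc ramified at its
center lifts to $M$. This holds when $k$ is the multiplicity of a component of
$\pi^*D$. If $D$ is not multiple, it holds for $k=1$.
\end{lemma}

\begin{proof}
Let $K=\C((s))$. The group $A(K)$ is an extension of a finite group by a
divisible one, so the Kummer sequence gives
\[ H^1(K,A)=H^1(K,A_{\rm tors})=A_{\rm tors}/(\mu-1)A_{\rm tors}. \]
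Thus the torsor has a $K$-point if and only if $\mu$ has a fixed point. The
fixed point can be taken in $\Sigma+A_{\rm tors}$, and then it gives a branch
of an algebraic multisection. The same applies to $\mu^k$. A component of
multiplicity $k$ gives a point of degree $k$ over $K$. Hence the class of the
torsor is killed by every multiplicity.
\end{proof}

\section{The Hodge norm and its applications}

The multiplicities of $\pi^*D$ on $M$ are among the multiplicities on a
terminalization. In this section and the next one, we may therefore assume that
$M$ is smooth over the complement of a codimension 2 subset of $\C P^n$
(Remark \ref{rem_terminal}).

\subsection{Estimates near a divisor}

Fix a K\"ahler form on $M$ induced by a projective embedding. For
$\xi\in T^*_bB^\circ$, let $\|\xi\|^2$ be the mean value of $|v_\xi|^2$ with
respect to the Haar measure of $M_b$. Averaging the K\"ahler form over
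translations gives the flat form in the same class. So $\|\cdot\|$ is the
{\bf Hodge norm} on $\operatorname{Lie}A=T^*B^\circ$. By definition, a
holomorphic 1-form has bounded Hodge norm near any point of $\C P^n$ over which
$M$ is smooth.

Identify $\operatorname{Lie}A$ with the Hodge component
$V^{-1,0}\subset\Lambda\otimes\C$. For a holomorphic section $e$ of
$\operatorname{Lie}A$ over a curve, the Gauss--Manin derivative is
$\nabla e=\nabla'e+\bar\theta e$. Here $\nabla'$ is the $(1,0)$-part of the
Chern connection, and $\bar\theta$ is the adjoint of the Higgs field.
Griffiths' curvature formula (\cite[\S 7]{Schm}) gives
\begin{equation}\label{eq_curv}
\partial_z\partial_{\bar z}\|e\|^2=\|\nabla'_ze\|^2+\|\bar\theta_{\bar z}e\|^2.
\end{equation}
Thus $\|e\|^2$ is subharmonic, and $e$ is flat if $\|e\|$ is constant.

Given local coordinates $b_1,\dots,b_n$, let $W(b)$ be the {\bf covolume} of
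$\Lambda_b$ in the basis $db_1,\dots,db_n$. The measure
$W|db_1\wedge\dots\wedge db_n|^2$ is a constant multiple of
$\pi_*|\Omega^n|^2$, hence has finite total mass.

We write $f\lesssim h$ if $f\leq\mathrm{const}\cdot h$.

\begin{lemma}\label{lem_estimates}
Let $x$ be a general point of a prime divisor $D$, and $g,t_2,\dots,t_n$
coordinates at $x$ with $D=\{g=0\}$. Let $m$ be the multiplicity of a component
of $\pi^*D$. Then near $x$
\[
W\gtrsim|g|^{-2(1-1/m)},\qquad \|dg\|\lesssim|g|^{1-1/m},\qquad
\Big\|\sum a_i\,dt_i\Big\|\gtrsim|a|\quad (a\in\C^{n-1}).
\]
\end{lemma}

\begin{proof}
{\bf Step 1:} Take a log resolution of $\pi^{-1}(D)$. Since $x$ is general, all
strata of the resulting normal crossing divisor are submersive over $D$ near
$x$. So the fiber over $x$ is covered by finitely many charts in which
$t_2,\dots,t_n$ are among the coordinates and $g$ is a monomial in the others.
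Push forward the coordinate vector fields $\partial/\partial t_i$. At each
point of a nearby smooth fiber, we obtain uniformly bounded tangent vectors
$u_i$ to $M$ with $dg(u_i)=0$ and $dt_j(u_i)=\delta_{ij}$. Put
$\eta:=\pi^*(dg\wedge dt_2\wedge\dots\wedge dt_n)$. Contraction with the $u_i$
gives the pointwise estimates
\[ |\pi^*dg|\lesssim|\eta|,\qquad |a|\lesssim\Big|\pi^*\sum a_i\,dt_i\Big|. \]
Since $|v_\xi|$ is comparable to $|\pi^*\xi|$, the third inequality follows.

\step2 The Haar measure of total mass $W(b)$ on $M_b$ is comparable to
$|\eta|^{-2}d\vol$, where $d\vol$ is the Riemannian volume of $M_b$. Near a
general point over $x$ of the component of multiplicity $m$, there are
coordinates $y,t_2,\dots,t_n,\dots$ with $g=y^m$. There
$|\eta|\lesssim|g|^{1-1/m}$, and the part of $M_b$ in this chart has volume
bounded from below. This proves the first inequality. Finally, Step 1 gives
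\[
\|dg\|^2\lesssim\frac1W\int_{M_b}\frac{|\pi^*dg|^2}{|\eta|^2}\,d\vol
\lesssim\frac{\vol(M_b)}{W},
\]
and $\vol(M_b)$ does not depend on $b$.
\end{proof}

The following consequence is known; we include a proof which also covers
multiple fibers.

\begin{corollary}\label{cor_rank}
The invariants of a meridian $\mu$ have codimension at most 2 in $\Lambda_\Q$.
\end{corollary}

\begin{proof}
Restrict $A$ to a transversal disc and make a base change $g=s^k$ after which
it has semiabelian reduction. Let $A_0$ be the abelian quotient of the special
fiber. By the norm estimates of \cite{Schm}, a section of bounded norm extends
to the Lie algebra bundle of the semiabelian model, and its norm tends to zero
if its image in $\operatorname{Lie}A_0$ vanishes. By Lemma \ref{lem_estimates},
$dt_2,\dots,dt_n$ give linearly independent Galois invariant vectors in
$\operatorname{Lie}A_0$. So the invariants in $H_1(A_0,\Q)$ have dimension at
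least $2n-2$. They lift to $\Lambda_\Q$, because $H_1(A_0,\Q)$ is a quotient of
$\ker(\mu^k-1)$, where $\mu$ acts with finite order.
\end{proof}

\subsection{Tangent lines and elliptic curves}

\begin{proposition}\label{prop_line}
Let $D$ be a non-reduced prime divisor which is not a hyperplane. Let $x\in D$
be general, $H$ the tangent hyperplane at $x$, and $L\subset H$ a general line
through $x$. Then for each $y\in L\setminus\Delta$, the conormal line of $H$ in
$T_y^*\C P^n=\operatorname{Lie}A_y$ is the Lie algebra of an elliptic curve in
$A_y$.
\end{proposition}

\begin{proof}
{\bf Step 1:} We can regard $L$ as a general tangent line of a general plane
section of $D$, which is an irreducible curve of degree at least 2. By
biduality, $L$ has a simple tangency with $\Delta$ at $x$, is transversal to
$\Delta$ elsewhere, and avoids any prescribed subset of codimension 2. In
particular, $M$ is smooth over $L$.

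\step2 Let $\ell$ be a linear form defining $H$, and $z$ a linear form which
vanishes at $x$ but not on $L$. Then $e:=d(\ell/z)$ is a nowhere vanishing
holomorphic section of $T^*\C P^n$ over $L\setminus\{x\}$, conormal to $H$. Its
Hodge norm is bounded outside any neighbourhood of $x$.

In an affine chart centered at $x$ we have $e=d\ell/z$ along $L$. Normalize the
equation $g$ of $D$ so that $g-\ell$ vanishes to second order at $x$. Along $L$
we have $g=O(z^2)$, and $d\ell-dg$ is $z$ times a holomorphic section of
$T^*\C P^n$. Lemma \ref{lem_estimates} with $m\geq2$ gives
\[ \|d\ell\|\lesssim\|dg\|+|z|\lesssim|g|^{1/2}+|z|\lesssim|z|. \]
Thus $\|e\|^2$ is a bounded subharmonic function on $L\setminus\Delta$, hence
constant. By \eqref{eq_curv}, $e$ is flat.

\step3 Let $V^L\subset\Lambda_{y}\otimes\Q$ be the invariants of
$\pi_1(L\setminus\Delta,y)$. Deform $L$ to a line $L'\ni y$ transversal to
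$\Delta$. The point $x$ splits into two points, and the product of all
meridians on $L'$ is trivial. So $\pi_1(L'\setminus\Delta)$ is generated by
loops coming from $L\setminus\Delta$ and {\em one} meridian $\mu$ of $D$. By
Zariski's theorem, this group surjects onto $\pi_1(B^\circ)$, which has no
invariants. Hence $V^L\cap\ker(\mu-1)=0$, and $\dim V^L\leq2$ by Corollary
\ref{cor_rank}.

By Step 2, $V^L\otimes\C$ is spanned by $e$ and $\bar e$. Therefore $V^L$ is a
rational Hodge substructure of rank 2. It defines an elliptic curve with Lie
algebra $\C e$.
\end{proof}

\section{The dual variety of a non-reduced divisor}\label{sec_dual}

In this section we prove Theorem \ref{thm_main}. We fix a non-reduced prime
divisor $D$ which is not a hyperplane.

\subsection{Descent of the period lattice to a curve}

\begin{proposition}\label{prop_curve}
The dual variety $D^\vee$ is a curve. Let $C$ be its normalization and $d$ its
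degree. For general $y\in\C P^n$, let $c_1(y),\dots,c_d(y)\in C$ correspond to
the hyperplanes passing through $y$. There is a dense Zariski open subset
$C^\circ\subset C$ and a family of rank 2 lattices
$\Lambda_C\subset T^*C^\circ$ such that
\[ \Lambda_i:=c_i^*\Lambda_C=\Lambda\cap\C\,dc_i. \]
Moreover, $D^\vee$ spans $(\C P^n)^\vee$, and any $n$ of the $\Lambda_i$ span
$\Lambda_\Q$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Let $I$ be the variety of pairs $(y,H)$ with $y\in H\in D^\vee$.
It dominates $\C P^n$, because $\dim D^\vee>0$. On a dense Zariski open subset
$I^\circ\subset I$, the conormal line of $H$ at $y$ is tangent to an elliptic
curve in $A_y$ (Proposition \ref{prop_line}). An abelian variety has countably
many elliptic subgroups. So $I\to\C P^n$ is generically finite, and
$\dim D^\vee=1$.

\step2 Shrink $I^\circ$ so that it is \'etale over $B^\circ$ and lies over the
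smooth part of $D^\vee$. Let $q:I^\circ\to C$ be the projection, and
$C^\circ$ its image. The conormal line is $q^*T^*C$, and it meets $\Lambda$ in
a lattice of rank 2 at every point. On a ball where $\Lambda$ is trivialized,
the condition that a given sublattice lies in $q^*T^*C$ is analytic. By Baire's
theorem, these rank 2 lattices form a local system. Its sections are closed
1-forms vanishing on the fibers of $q$, so they are locally pulled back from
$C$. The fibers of $q$ are connected, and we obtain $\Lambda_C$.

\step3 The sum of the elliptic curves $E_i:=\C\,dc_i/\Lambda_i$ is invariant
under monodromy. By Theorem \ref{thm_irreducible}, it is equal to $A_y$. So a
general hyperplane section of $D^\vee$ spans that hyperplane, and $D^\vee$
spans $(\C P^n)^\vee$. By the general position theorem
(\cite[Chapter III, \S1]{ACGH}), any $n$ of the $dc_i$ are linearly
independent.
\end{proof}

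In particular, $A_y$ is isogenous to $E_1\times\dots\times E_n$. If $w$ denotes
the covolume of $\Lambda_C$ in a local coordinate, then
\begin{equation}\label{eq_covol}
W\,|db_1\wedge\dots\wedge db_n|^2\asymp
w(c_1)\cdots w(c_n)\,|dc_1\wedge\dots\wedge dc_n|^2 .
\end{equation}

We write $H_c$ for the hyperplane given by $c\in C$. By biduality, the
functions $c_i$ branch only along $D$. Near a general point of $D$ they take
values in $C^\circ$. Two of them, say $c_1$ and $c_2$, are holomorphic in
$(\sqrt g,t_2,\dots,t_n)$ and are exchanged by the meridian. The others are
holomorphic.

\begin{corollary}\label{cor_two}
All components of $\pi^*D$ have multiplicity at most 2. Any other non-reduced
divisor is of the form $H_c$ with $c\notin C^\circ$.
\end{corollary}

\begin{proof}
By \eqref{eq_covol}, $W\lesssim|g|^{-1}$ near a general point of $D$. Near a
general point of a divisor different from $D$ and from the $H_c$,
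$c\notin C^\circ$, the function $W$ is bounded. Now apply the first inequality
of Lemma \ref{lem_estimates}.
\end{proof}

\subsection{The degree and the genus of the curve}

\begin{proposition}\label{prop_normal}
Either $d=n$ and $D^\vee$ is a rational normal curve, or $d=n+1$ and $D^\vee$
is an elliptic normal curve. In the second case $\Lambda_C$ is generated by two
global holomorphic 1-forms on $C$.
\end{proposition}

\begin{proof}
{\bf Step 1:} The meridian of $D$ acts trivially on
$\Lambda_3,\dots,\Lambda_d$ and takes $\Lambda_1$ to $\Lambda_2\neq\Lambda_1$.
So $\Lambda_3,\dots,\Lambda_d$ do not span $\Lambda_\Q$, and $d-2<n$. A curve
spanning $(\C P^n)^\vee$ has degree at least $n$, with equality only for a
rational normal curve. Assume from now on that $d=n+1$.

\step2 The kernel $\mathcal K$ of
$\bigoplus_{i=1}^{n+1}\Lambda_i\otimes\Q\to\Lambda_\Q$ is a rank 2 local system
on $B^\circ$. It projects isomorphically to each summand. Near a general point
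of any prime divisor of $\C P^n$, at least one $c_i$ is holomorphic with values
in $C^\circ$. For $D$ this holds because $d\geq3$. For $H_c$ it is Bertini's
theorem, applied to the moving part of the system of hyperplane sections
through $c$. For other divisors it is clear.

Hence all meridians act trivially on $\mathcal K$, and $\mathcal K$ is
constant. Then $q^*\Lambda_C$ is constant, and so is $\Lambda_C$. Let
$\alpha,\tau\alpha$ be a basis of $\Lambda_C$. The function $\tau$ maps
$C^\circ$ to a half-plane, so it is constant.

\step3 The left hand side of \eqref{eq_covol} has finite mass. The rational map
$C^n\dashrightarrow\C P^n$ taking $n$ points to their span is generically
finite. Therefore $(\int_{C^\circ}|\alpha|^2)^n<\infty$, and $\alpha$ extends
holomorphically to $C$. So the genus $\gamma$ of $C$ is positive. The bundle
$\calo_C(1)$ has degree $n+1$ and at least $n+1$ independent sections. It is
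non-special by Clifford's theorem, which gives $n+2-\gamma\geq n+1$. Thus
$\gamma=1$, and the linear system is complete.
\end{proof}

In the elliptic case $\alpha$ has no zeros, so we can take $C^\circ=C$ in
\eqref{eq_covol} and in Corollary \ref{cor_two}. This completes the proof of
Theorem \ref{thm_main}.

\medskip

In cases (ii) and (iii), let $\tilde B\subset C^d$ be the set of ordered
hyperplane sections. It is $(\C P^1)^n$ in case (ii), and an abelian variety in
case (iii). The map $\tilde B\to\C P^n$ is the quotient by the symmetric group
$\Sy_d$. It is branched only along $D$, with ramification index 2. Let
$Q\subset\Z^{n+1}$ be the lattice of vectors with zero sum.

\begin{proposition}\label{prop_torus}
In case (iii), $M$ is birational over $\C P^n$ to $Y/\Sy_{n+1}$, where $Y$ is
an abelian variety fibered equivariantly over $\tilde B$. The linear part of
the action on $Y$ is $Q\otimes\C^2$. A transposition has a fixed point on $Y$
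if and only if a general disc transversal to $D$ lifts to $M$.
\end{proposition}

\begin{proof}
The pullback of $\Lambda$ to $\tilde B$ consists of translation-invariant
1-forms. So the pullback of $A$ is constant, and the affine monodromy acts by
torsion translations. The meridian of any divisor of $\tilde B$ has a fixed
point, by Lemma \ref{lem_fixed} and Theorem \ref{thm_main}; hence it acts
trivially. The torsor therefore extends to a principal bundle $Y\to\tilde B$
with finite structure group, and $Y$ is an abelian variety. The birational
action of $\Sy_{n+1}$ on $Y$ is regular. Its linear part is the sum of the
tangent and cotangent representations of $\tilde B$.

A lift of the disc amounts to a section of $Y$ over its double covering,
equivariant for a transposition $s$. Such a section gives a fixed point of $s$.
Conversely, each component of $Y^s$ maps onto the connected divisor
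$\tilde B^s$. Linearizing $s$ at a fixed point, we find an equivariant section.
\end{proof}

\section{Multiple fibers on singular varieties}

\subsection{Higher direct images}

We need Matsushita's theorem (\cite{Ma}) for a singular total space. We give a
proof for completeness.

\begin{lemma}\label{lem_matsushita}
Let $p:X\to U$ be a projective Lagrangian fibration from a quasi-projective
symplectic variety to a smooth variety, whose general fiber is an abelian
variety. A relatively ample line bundle $\mathcal L$ determines isomorphisms
$\phi_i:\Omega^i_U\to R^ip_*\calo_X$.
\end{lemma}

\begin{proof}
For a local 1-form $\xi$ on $U$, the field $v_\xi$ is a derivation of
$\calo_X$, because $X$ is normal. Its contraction with
$c_1(\mathcal L)\in H^1(\Omega^1_X)$ defines $\phi_1(\xi)$, and cup products
define $\phi_i$. Compose $\phi_n$ with the trace map
$R^np_*\calo_X=R^np_*\omega_X\to\Omega^n_U$. On the smooth fibers, the
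composition is multiplication by a universal non-zero multiple of the degree of
$\mathcal L$. So it is a non-zero constant. Since the pairing
$\Omega^i_U\otimes\Omega^{n-i}_U\to\Omega^n_U$ is perfect, each $\phi_i$ has a
left inverse. The complementary summand has rank zero. It vanishes because
$R^ip_*\omega_X$ is torsion-free (\cite{Ko}).
\end{proof}

\subsection{Multiple fibers and Cartier divisors}\label{sub_cartier}

In this subsection we prove Theorem \ref{thm_cartier}. Suppose that
$\pi^*D=mF$, with $m>1$ and $F$ Cartier. As in \cite{KV} and \cite{KOS}, the
starting point is an Euler characteristic.

\step1 By Lemma \ref{lem_matsushita},
$\chi(\pi^*\calo(j))=\sum_i(-1)^i\chi(\Omega^i_{\C P^n}(j))=n+1$ for all $j$.
The polynomial $k\mapsto\chi(\calo(kF)\otimes\pi^*\calo(j))$ thus takes the
value $n+1$ at all multiples of $m$. Therefore
\begin{equation}\label{eq_chi}
\chi(\calo(F)\otimes\pi^*\calo(j))=n+1\quad\text{for all } j.
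\end{equation}

\step2 Let $D$ be a hyperplane. Cover $\C P^n$ by affine spaces $U$ in which
$D$ is given by a coordinate $g$, and let $U'=\{u^m=g\}$. The normalization $X$
of $M\times_{\C P^n}U'$ is \'etale over $\pi^{-1}(U)$. Apply Lemma
\ref{lem_matsushita} to $X\to U'$, with a polarization pulled back from $M$,
and take the parts on which the Galois group acts as it does on $u$. In
$\calo_X$ this part is $u\cdot\calo(F)$. In $\Omega^i_{U'}$ it is
$u\cdot\Omega^i_U(\log D)$. The resulting isomorphisms agree over $B^\circ$,
and give
\[ R^i\pi_*\calo(F)\cong\Omega^i_{\C P^n}(\log D)\cong
\calo(-i)^{\oplus\binom ni}. \]
Then $\chi(\calo(F))=1$, contradicting \eqref{eq_chi}.

\step3 In cases (ii) and (iii) we have $m=2$. The normalization $X$ of
$M\times_{\C P^n}\tilde B$ is \'etale over $M$ in codimension 1, hence
symplectic. The part of $\calo_X$ on which $\Sy_d$ acts by the sign character
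is $\calo(F)\otimes\pi^*\calo(-\frac12\deg D)$. Lemma \ref{lem_matsushita} for
$X\to\tilde B$ and \eqref{eq_chi} give
\[ n+1=\sum_k(-1)^k\dim H^k(\tilde B,\C)^{\rm sign}. \]
In case (ii), the right hand side is $\dim\bigwedge^n\C^2\leq1$, a
contradiction. In case (iii), only the $n!$ cycles of length $n+1$ have
non-zero Lefschetz number, and this number is $(n+1)^2$. So the right hand side
is $(-1)^n(n+1)$. This leaves case (iii) with $n$ even.

\step4 In this case $\Sy_{n+1}$ acts on the fiber of $Y$ over a fixed point of
$\tilde B$ (Proposition \ref{prop_torus}). The obstruction to a fixed point in
this fiber lies in $H^2(\Sy_{n+1},\Lambda)$.

Let $Q_2:=Q\otimes\Z_2$, where $\Z_2$ denotes the 2-adic integers. Since $n+1$
is odd, $\Z_2^{n+1}=Q_2\oplus\Z_2$, and $Q/2Q$ is absolutely irreducible. By
Burnside's theorem and Nakayama's lemma, $\Z_2[\Sy_{n+1}]$ surjects onto
$\operatorname{End}(Q_2)$. Hence $\Lambda\otimes\Z_2\cong Q_2^{\oplus2}$.
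Shapiro's lemma gives
\[ H^2(\Sy_{n+1},\Z_2^{n+1})=H^2(\Sy_n,\Z_2)=\Z/2=H^2(\Sy_{n+1},\Z_2), \]
so $H^2(\Sy_{n+1},Q_2)=0$. The obstruction has odd order, and a transposition
has a fixed point. Thus a disc transversal to $D$ lifts to $M$. Its
intersection number with $2F$ is 1, which is impossible when $F$ is Cartier.
\qed

\subsection{Terminal varieties with multiple fibers}\label{sub_example}

In this subsection we prove Theorem \ref{thm_example}. Our fourfold belongs to
the class of terminalizations studied in \cite{BGMM}, where the fundamental
groups of their smooth loci are also computed.

\step1 Let $E=\C/\Z[i]$ and $p=\frac{1+i}2$. Let $S$ be the Kummer K3 surface
of $E\times E$, fibered over $E/\pm1=\C P^1$ by the first projection. The maps
\[ h(x,y)=(ix,-iy),\qquad u(x,y)=(x+p,\,y+\tfrac12) \]
induce symplectic involutions of $S$. Their product $r=hu$ satisfies
$r^2(x,y)=-(x,y+p)$. So $r^2$ acts on the smooth fibers of $S$ as a non-trivial
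translation of order 2. The group $G=\langle h,u\rangle$ is dihedral of order
8, and acts on $\C P^1$ through $(\Z/2)^2$. On
$\operatorname{Sym}^2\C P^1=\C P^2$, the group $(\Z/2)^2$ acts by changing the
signs of suitable coordinates, with quotient $\C P^2$. Let $M$ be a
terminalization of $S^{[2]}/G$. We obtain a Lagrangian fibration $M\to\C P^2$.

\step2 The element $r$ acts on $\operatorname{Sym}^2\C P^1$ as an involution
fixing the line $\{t+r(t)\}$. The fiber of $S^{[2]}$ over a general point of
this line is $S_t\times S_{r(t)}$. Its stabilizer $\langle r\rangle\cong\Z/4$
acts on it freely, because $r^2$ does. So $S^{[2]}\to S^{[2]}/G$ is \'etale
along this fiber, while the map of the bases is ramified with index 2. The
terminalization changes nothing there. Hence $M$ has double fibers over the
image of this line, which is a coordinate line.

\step3 The open subset of $S^{[2]}$ where $G$ acts freely is simply connected,
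and its quotient is open in $M_{\rm reg}$. So $G$ surjects onto
$\pi_1(M_{\rm reg})$. The involution $h$ fixes the surface of pairs
$\{s,h(s)\}$. The generic stabilizer of this surface is a subgroup of
$\operatorname{SL}(2,\C)$, so it contains only one involution, and equals
$\langle h\rangle$. The corresponding transversal $A_1$-singularity is resolved
in $M$, which kills $h$ in $\pi_1(M_{\rm reg})$. The same applies to $u$.
Therefore $M_{\rm reg}$ is simply connected. The reflexive forms on $M$ are the
$G$-invariant forms on $S^{[2]}$, so $M$ is irreducible symplectic. \qed

\begin{example}
All three divisors of Theorem \ref{thm_main} can be multiple on
$\Q$-factorial terminal primitive symplectic varieties. Let $n\geq3$, let $E$
be an elliptic curve and $\tau\in E$ a point of order 2. Let $G$ be the group
of signed permutations acting on $P=E^n$ or, for odd $n$, the group $\Sy_{n+1}$
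acting on $P=Q\otimes E$. Let $\gamma\in G$ act on $P\times P$ diagonally,
followed, if $\det\gamma=-1$, by the translation of the second factor by
$(\tau,\dots,\tau)$. Transpositions and single sign changes, as well as their
conjugates, then have no fixed points. So $(P\times P)/G$ is terminal, and its
first projection to $P/G=\C P^n$ has double fibers over the whole branch
divisor. This divisor consists of the dual of a rational normal curve and four
hyperplanes in the first case. It is the dual of an elliptic normal curve in
the second.
\end{example}

\section{Hilbert schemes and generalized Kummer varieties}\label{sec_class}

In this section we prove Theorem \ref{thm_class}. Here $M$ is a projective
hyperk\"ahler manifold. By Theorem \ref{thm_cartier} and Lemma \ref{lem_fixed},
every meridian has a fixed point.

\subsection{The elliptic normal curve}

Let $Y=(Q\otimes\C^2)/\Gamma$ be as in Proposition \ref{prop_torus}, and $G$
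the group of all lifts of elements of $\Sy_{n+1}$ to $Q\otimes\C^2$.
Transpositions have fixed points on $Y$, so they lift to affine reflections.
Choose such lifts of the $n$ simple transpositions. Their fixed sets have a
common point, since the simple roots are linearly independent. Taking this
point as the origin, we get $G=\Gamma\rtimes\Sy_{n+1}$.

For a root $\rho\in Q$, write
$\Gamma\cap(\rho\otimes\C^2)=\rho\otimes\Gamma_0$. The lattice
$\Gamma_0\subset\C^2$ has rank 4 and does not depend on $\rho$. All reflections
of $G$ lie in $G_0:=(Q\otimes\Gamma_0)\rtimes\Sy_{n+1}$. Therefore
$(Q\otimes\C^2)/G_0\to Y/\Sy_{n+1}$ is \'etale outside codimension 4.

By Theorem \ref{thm_resolution}, $Y/\Sy_{n+1}$ has a semismall resolution. It
is birational to $M$, hence simply connected. Our covering induces an \'etale
covering of this resolution outside codimension 2, so it has degree 1. Thus
$Y=Q\otimes T$, where $T=\C^2/\Gamma_0$. By Schur's lemma, the equivariant map
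$Y\to\tilde B\cong Q\otimes C$ is induced by a fibration $T\to C$. So $M$ is
birational to $K_n(T)$ over $\C P^n$. \qed

\subsection{The rational normal curve}

We use the following results of Nikulin (\cite{Ni}). A non-trivial symplectic
automorphism of finite order of a K3 surface has order $2,3,4,5,6,7$ or $8$,
and has respectively $8,6,4,4,2,3$ or $2$ fixed points. The only finite abelian
groups of order at least 16 acting faithfully and symplectically are $(\Z/2)^4$
and $(\Z/4)^2$.

\begin{lemma}\label{lem_nikulin}
Let $N$ be a finite group of symplectic automorphisms of an elliptic K3
surface, acting trivially on the base. Let $h\in N$ have prime order $p$. Then
$\Fix(h)$ is not contained in one orbit of $N$.
\end{lemma}

\begin{proof}
The group $N$ acts on a general fiber by translations, so it is abelian with at
most two generators. Suppose that it is transitive on $\Fix(h)$. Then all
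points of $\Fix(h)$ have the same stabilizer, which is cyclic. Its generator
has at least as many fixed points as $h$, so the stabilizer is
$\langle h\rangle$. Then $|N|=p\,|\Fix(h)|\geq16$, and $N=(\Z/4)^2$. In this
group $h$ has a square root. A fixed point of the square root lies in $\Fix(h)$
and has a larger stabilizer, a contradiction.
\end{proof}

We now prove Theorem \ref{thm_class} in case (ii), where $C=\C P^1$ and
$\tilde B=C^n$.

\step1 Pull the torsor back to $C^n$. The meridian of a divisor meeting
$(C^\circ)^n$ has trivial linear part and a fixed point, so it acts trivially.
Thus the affine monodromy factors through $\pi_1(C^\circ)^n$.

The $i$-th factor is generated by meridians. Their linear parts are trivial on
$E_j$ for $j\neq i$, and they have fixed points. So the $i$-th factor preserves
every coset of $E_i$, and each of its meridians has a fixed point on every such
coset. Fix $x_0\in\Sigma\cap M_b$. The action on $x_0+E_i$ defines a torsor
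under $T^*C^\circ/\Lambda_C$. Its relatively minimal model $S_i\to C$ has no
multiple fibers. The map
\[ \prod_i(x_0+E_i)\to M_b,\qquad (x_0+e_i)_i\mapsto x_0+\sum e_i \]
is equivariant for $\pi_1(C^\circ)^n$. Hence $M\times_{\C P^n}C^n$ is
birational to $(\prod S_i)/R$, where $R:=\ker(\prod E_i\to A)$.

Since $R\cap E_i=0$ and the $i$-th factor of the monodromy changes only the
$i$-th coordinate, $R$ has trivial monodromy. So $R$ is a finite group acting
on $\prod S_i$ by fiberwise translations. Each of its non-zero elements acts
non-trivially on at least two factors.

\step2 We claim that $S_i$ is a K3 surface. Let $c$ be a local coordinate at a
point of $C\setminus C^\circ$. Write $dc=\varphi\cdot v$, where $v$ generates
the Lie algebra bundle of the N\'eron model. By Kodaira's classification, the
covolume $w_v=|\varphi|^2w$ of $\Lambda_C$ in the basis $v$ is bounded from
below and is $o(|c|^{-2})$. By \eqref{eq_covol} and Lemma \ref{lem_estimates},
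$w$ is bounded from below and integrable. The lower bound shows that $\varphi$
is holomorphic at 0, and integrability shows that $\varphi(0)\neq0$. So the Lie
algebra bundle is $T^*C=\calo(-2)$. The claim follows from the canonical bundle
formula.

\step3 The group $R$ acts freely outside codimension 4, so $(\prod S_i)/R$ is
terminal with trivial canonical bundle. The birational action of $\Sy_n$ on it
is therefore by isomorphisms in codimension 1. It lifts to the universal
covering of the smooth locus. We get an extension
\[ 1\to R\to G\to\Sy_n\to1 \]
acting birationally on $\prod S_i$ and preserving the pullback of $\Omega$. The
holomorphic 2-forms of rank 2 on $\prod S_i$ come from single factors, so $G$
permutes the projections to the factors. Birational maps of K3 surfaces are
isomorphisms, hence $G$ acts regularly. By construction, $M$ is birational to
$(\prod S_i)/G$.

\step4 We show that $R=0$. Otherwise, choose $h=(h_1,\dots,h_n)\in R$ of prime
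order with the smallest number of non-zero entries. We may assume that
$h_1,h_2\neq0$.

Let $x=(x_1,\dots,x_n)\in\Fix(h)$. By Theorem \ref{thm_resolution}, $G_x$ is
generated by reflections. A reflection does not lie in $R$, so it exchanges two
factors and acts trivially on the others. Hence $G_x$ is a direct product of
subgroups, one for each orbit of $G_x$ on $\{1,\dots,n\}$, each acting only on
the factors in that orbit. The corresponding components of $h$ lie in $R$. By
minimality of $h$, the indices 1 and 2 belong to the same orbit. So some
element of $G$ induces an isomorphism $S_2\to S_1$ taking $x_2$ to $x_1$.

Now keep $x_2,\dots,x_n$ fixed and let $x_1$ run through $\Fix(h_1)$. We find
that $\Fix(h_1)$ lies in one orbit of the group induced on $S_1$ by the
stabilizer of the index 1 in $G$. This contradicts Lemma \ref{lem_nikulin}.

\step5 Thus $G=\Sy_n$. A transposition $(ij)$ acts on $S_k$, $k\neq i,j$,
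symplectically and trivially on the base, that is, by a fiberwise translation.
Since a general disc transversal to $D$ lifts to $M$, this transposition has a
fixed point over a general point of $\{c_i=c_j\}$. So the translation is zero.
Hence the stabilizer of the index 1 acts trivially on $S:=S_1$, and
$\prod S_i\cong S^n$ with the permutation action. Therefore $M$ is birational
to $S^{[n]}$ over $\C P^n$. \qed

\end{document}
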